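\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}
\title{Fatou--Bieberbach domains with prescribed pieces of boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\geq 6$ there is a Fatou--Bieberbach domain in $\C^n$ which meets $\C\times\D^{n-1}$ exactly in the unit polydisc. In particular, the boundary of a Fatou--Bieberbach domain may contain an open real-analytic piece. In higher dimensions the first disc can be replaced with any sublevel set of a continuous plurisubharmonic exhaustion function on $\C^d$.
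\end{abstract}

\maketitle

\section{Introduction}

A domain $\Omega\subsetneq\C^n$ is called a \emph{Fatou--Bieberbach domain} if it is biholomorphic to $\C^n$. We say that its boundary is \emph{real-analytic at} $\zeta\in\partial\Omega$ if near $\zeta$ we have $\Omega=\{r<0\}$, where $r$ is real-analytic and $dr\neq0$. The classical examples are basins of attraction of automorphisms (see \cite{RR} or \cite[Chapter 4]{Fo2}), and their boundaries tend to be very irregular. Regular boundaries were obtained by Stens{\o}nes \cite{St} and Globevnik \cite{Gl}, who proved, respectively, the two parts of the following result, where $\D$ denotes the open unit disc.

\begin{theorem}\label{known}
\emph{(a)} There is a Fatou--Bieberbach domain in $\C^2$ with boundary of class $\mathcal C^\infty$.

\emph{(b)} For every $R>1$ there are Fatou--Bieberbach domains in $\C^2$ whose intersections with $(R\D)^2$ are arbitrarily small $\mathcal C^1$-perturbations of $\D\times R\D$.
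\end{theorem}

In both constructions the boundary is perturbed at each of infinitely many steps, and the estimates do not give analyticity in the limit. Exact control has been achieved along a complex line: in connection with a question from \cite{RR}, Wold \cite{Wo} found a Fatou--Bieberbach domain $\Omega\subset\C^2$ such that $\D\times\{0\}$ is a component of $\Omega\cap(\C\times\{0\})$. These results leave open the following question.

\begin{prob}\label{problem}
Is there a Fatou--Bieberbach domain whose boundary is real-analytic
\begin{enumerate}[(A)]
\item at some point (for instance, one which meets a polydisc in an unperturbed cylinder),
\item at every point?
\end{enumerate}
\end{prob}

Question (B) is the well-known problem on real-analytic Fatou--Bieberbach boundaries, and (A) is its local form. We are not aware of a published example for (A) in any $\C^n$. In this paper we answer (A) in the affirmative for all $n\geq6$. We do not settle (B), nor (A) for $n\leq5$. Our main result says that, at the cost of additional variables, a piece of the boundary can be prescribed with great freedom.

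\begin{theorem}\label{main}
For every $d\geq1$ there is an integer $n(d)>d$ with the following property. Let $u:\C^d\to\mathbb R$ be a continuous plurisubharmonic exhaustion function with $D:=\{u<0\}\neq\varnothing$, and let $n\geq n(d)$. Then there is an injective holomorphic map $\Theta:\C^n\to\C^n$, preserving the first $d$ coordinates, whose image $\Omega$ satisfies
$$
\Omega\cap(\C^d\times\D^{n-d})=D\times\D^{n-d}.
$$
\end{theorem}

The number $n(d)$ given by the proof is large. For the disc we can do much better.

\begin{theorem}\label{disc}
For $D=\D$ the conclusion of Theorem \ref{main} holds for every $n\geq6$. In particular, there is a Fatou--Bieberbach domain in $\C^n$ whose boundary is real-analytic at every point of $\partial\D\times\D^{n-1}$.
\end{theorem}

After a dilation of the last $n-1$ variables, this is the analogue of Theorem \ref{known}(b) with no perturbation.

\begin{rem}
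Theorem \ref{main} applies to every bounded convex domain $D$. It also shows that if $S$ is a germ of a real hypersurface at $0\in\C^d$ with a plurisubharmonic defining function $r$, then the germ of $S\times\C^{n-d}$ occurs in the boundary of a Fatou--Bieberbach domain. Indeed, for small $\delta>0$ and large $C$ the function $\max\{r,C(\|z\|^2-\delta^2)\}$ on the ball $\{\|z\|\leq2\delta\}$ extends by $C(\|z\|^2-\delta^2)$ to a function $u$ as in the theorem. Thus there are real-analytic pieces of any Levi rank. The flat factor cannot be dropped: a strictly pseudoconvex boundary point would produce a nonconstant bounded plurisubharmonic function on $\Omega\cong\C^n$.
\end{rem}

Like the proofs of Theorem \ref{known}, ours composes infinitely many shears, following the push-out method of Dixon and Esterle \cite{DE}. The difference is that on the closed cylinder $\overline D\times\overline{\D}^{2k}$ each of our shears is, up to an arbitrarily small error, a translation by a vector depending only on the point of $\overline D$. This is why the lateral boundary of the cylinder is not perturbed. The resulting domain contains the open cylinder, but it might also approach the lateral boundary from the other side. We move that part away using further variables.

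The shears come from the next theorem, which is the main new ingredient. We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the Euclidean norm, and $P^k(L):=\{s\in\C^k:|s|\leq L\}$.

\begin{theorem}\label{hull}
Let $u$ and $D$ be as in Theorem \ref{main}, let $E:=\{u\leq0\}\subset P^d(R)$, and let $k$ be admissible for $u$ in the sense of Definition \ref{admissible} (for example, $k=d+1$). Let $K\subset D$ be compact and let $L,\eps>0$. Then there are an entire map $\varphi:\C^d\to\C^k$ and numbers $\kappa>0$, $\Lambda\geq L$, $M\geq1$ such that the sets
$$
Q(t):=P^d(R)\times P^k(t),\qquad T(t):=\{(z,s)\in E\times\C^k:|s-\varphi(z)|\leq t\}
$$
and the polynomial hull $Z$ of $Q(L)\cup T(L)$ have the following properties.
\begin{enumerate}[\rm(a)]
\item $|\varphi|<\eps$ on $K$, and $|\varphi|\geq3\Lambda$ on $P^d(R)\cap\{u\geq-\kappa\}$.
\item $Z\subset Q(\Lambda)\cup T(\Lambda)$.
\item If $\mu>0$ and $\psi:\C^d\to\C^k$ is entire with $|\psi|\leq\mu$ on $\{u\leq-\kappa/2\}$, then there is a polynomial map $H:\C^d\times\C^k\to\C^k$ with
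$$
|H|\leq M\mu\ \text{ on }Z\cap Q(\Lambda),\qquad |H(z,s)-\psi(z)|\leq M\mu\ \text{ on }Z\cap T(\Lambda).
$$
\end{enumerate}
\end{theorem}

What matters in (c) is that the error does not depend on the size of $\psi$ near $\partial D$.

Section \ref{prelim} collects the auxiliary results. We prove Theorem \ref{hull} in Section \ref{hullproof} and Theorem \ref{main} in Section \ref{mainproof}. Section \ref{disccase} deals with the disc, and Section \ref{concluding} with what remains open.

\section{Preliminaries}\label{prelim}

The polynomial hull $\widehat X$ of a compact set $X\subset\C^p$ coincides with its hull with respect to plurisubharmonic functions on $\C^p$ \cite[Theorem 4.3.4]{Ho}. In particular, the set $E=\{u\leq0\}$ is polynomially convex. We shall use two further classical results.

\begin{theorem}[Rossi \cite{Ro}]\label{rossi}
Let $X\subset\C^p$ and $Y\subset\widehat X$ be compact, and let $bY$ be the boundary of $Y$ relative to $\widehat X$. Then $Y$ is contained in the polynomial hull of $bY\cup(Y\cap X)$.
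\end{theorem}

\begin{theorem}[Bremermann \cite{Br}, see also \cite{Si}]\label{brem}
On each compact set, a continuous plurisubharmonic function $u:\C^d\to\mathbb R$ is a uniform limit of functions $\frac1\nu\log\max\{|f_1|,\ldots,|f_l|\}$, with $\nu,l\in\mathbb N$ and $f_i$ entire.
\end{theorem}

The next lemma is a quantitative general position statement, in the spirit of Bishop's reduction of the number of functions defining an analytic polyhedron \cite{Bi}.

\begin{lemma}\label{generic}
Let $X\subset\C^p$ be compact, let $f_1,\ldots,f_l$ be entire functions with $f^*:=\max_i|f_i|>0$ on $X$, and let $V_1,\ldots,V_l\subset\C^m$ be complex subspaces of dimension at least $p+1$. There is $c>0$ such that for every $N\in\mathbb N$ one can find $v_i\in V_i$ with $\|v_i\|\leq1$ and
$$
\Big\|\sum_{i=1}^lf_i^Nv_i\Big\|\geq cN^{-p}(f^*)^N\quad\text{on }X.
$$
\end{lemma}

\begin{proof}
Choose the $v_i$ independently and uniformly at random from the unit balls of the $V_i$, and put $q:=\sum_i(f_i/f^*)^Nv_i$. The constants $C_1,C_2,C_3\geq1$ below do not depend on $N$, $t$ or the $v_i$. The functions $f_i/f^*$ are Lipschitz on $X$ and bounded by $1$, so $q$ is $C_1N$-Lipschitz on $X$.

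Let $0<t\leq1/2$. At a fixed point $y\in X$ one of the coefficients $(f_i/f^*)^N$ has modulus $1$. Conditioning on the other vectors, we see that $\|q(y)\|\leq2t$ with probability at most $(2t)^{2p+2}$. Take a $t/(C_1N)$-net in $X$ with at most $C_2(N/t)^{2p}$ points. The probability that $\|q\|\leq2t$ at some point of the net is at most $C_3N^{2p}t^2$, which is less than $1$ for $t=cN^{-p}$ with $c$ small. Outside this event $\|q\|\geq t$ on $X$.
\end{proof}

\begin{df}\label{admissible}
Let $u$ be as in Theorem \ref{main}. An integer $k\geq1$ is \emph{admissible} for $u$ if for all $R>0$ and $\kappa\in(0,1)$ there are arbitrarily large $N$ for which some entire map $h:\C^d\to\C^k$ satisfies
\begin{equation}\label{adm}
|h|\leq e^{N(u+\kappa)}\ \text{ on }P^d(R),\qquad |h|\geq e^{-2\kappa N}\ \text{ on }P^d(R)\cap\{u\geq-\kappa\}.
\end{equation}
\end{df}

\begin{rem}\label{admrem}
The number $k=d+1$ is always admissible. Indeed, Theorem \ref{brem} gives $\nu$ and $f_1,\ldots,f_l$ with $|\frac1\nu\log f^*-u|<\kappa/2$ on $P^d(R)$. For $N=\nu N'$ put $h:=\sum_if_i^{N'}v_i$, with the $v_i\in\C^{d+1}$ taken from Lemma \ref{generic}. On $P^d(R)$ we have
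$$
c\,k^{-1/2}N^{-d}e^{N(u-\kappa/2)}\leq|h|\leq le^{N(u+\kappa/2)},
$$
which gives \eqref{adm} for large $N'$.

For $d=1$ and $u=\max\{\log|z|,-1\}$ the number $k=1$ is admissible, with $h=z^N$.
\end{rem}

The following lemma makes a map large on a given compact set. Its proof adds peak functions in directions orthogonal to the map, a device we take from L{\o}w \cite{Lo} and Forstneri\v c \cite{Fo1}. Related statements for proper maps can be found in \cite{FR}.

\begin{lemma}\label{push}
Let $m\geq25^p+p+1$ and $\rho>0$. Let $A,Z\subset\C^p$ be compact with $Z$ polynomially convex, and let $g:\C^p\to\C^m$ be entire with $\|g\|>\rho$ on $A\cap Z$. Then $g$ can be approximated uniformly on $Z$ by entire maps $g'$ with $\|g'\|>\rho$ on $A$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.6.11]{Ho} there is a smooth strictly plurisubharmonic exhaustion function $\tau$ on $\C^p$ which is negative on $Z$ and positive on $A\cap\{\|g\|\leq\rho\}$. Put $W:=\{\tau\leq0\}$ and $X:=A\cap\{\tau\geq0\}$. We may assume that $X\neq\varnothing$, since otherwise $g'=g$ works. Choose $\eta>0$ with $\|g\|\geq\rho+4\eta$ on $A\cap W$. Then choose $r>0$, smaller than the $|\cdot|$-distance from $Z$ to $X$, such that $\|g(y)-g(y')\|<\eta$ whenever $y\in W$ and $|y-y'|\leq r$.

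For $y\in X$ let $W_y:=\{y'\in W:|y'-y|\geq r\}$, so that $Z\subset W_y$. Adding to $\tau$ a small bump function supported near $y$, we get a plurisubharmonic function which is nonpositive on $W_y$ and positive at $y$. Hence there is a polynomial of modulus greater than $1$ at $y$ and less than $1$ on $W_y$. By compactness we find $y_1,\ldots,y_l\in X$ and polynomials $f_1,\ldots,f_l$ with
$$
|f_i|<1\ \text{ on }W_{y_i},\qquad \max_i|f_i|>1\ \text{ on }X.
$$
Let $\Gamma:=r(\mathbb Z+\sqrt{-1}\,\mathbb Z)^p$, and let $V_i\subset\C^m$ be the orthogonal complement of the vectors $g(\gamma)$ with $\gamma\in\Gamma$, $|\gamma-y_i|\leq2r$. There are at most $25^p$ of these, so $\dim V_i\geq p+1$. Put $q_N:=\sum_if_i^Nv_i$, with the $v_i\in V_i$ from Lemma \ref{generic}. As $N\to\infty$, we have $q_N\to0$ uniformly on $Z$ and $\|g+q_N\|\to\infty$ uniformly on $X$.

It remains to consider $y\in A\cap W$. Pick $\gamma\in\Gamma$ with $|\gamma-y|\leq r$. The terms of $q_N(y)$ with $|y-y_i|<r$ are orthogonal to $g(\gamma)$. The sum of the other terms has norm less than $\eta$ for large $N$, uniformly in $y$. Therefore
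$$
\|g(y)+q_N(y)\|\geq\|g(\gamma)\|-2\eta\geq\|g(y)\|-3\eta>\rho,
$$
and we may take $g':=g+q_N$.
\end{proof}

Finally, we need a Fatou--Bieberbach domain concentrated around a complex line. A basin of a shift-like automorphism (cf. \cite{BP}) serves this purpose.

\begin{lemma}\label{cone}
For every $m\geq1$ there is a Fatou--Bieberbach domain $\Sigma\subset\C\times\C^m$ such that the translate $\Sigma+(0,b)$ contains $\D^{m+1}$ if $\|b\|\leq1$, and is disjoint from $\D^{m+1}$ if $\|b\|\geq9\sqrt m$.
\end{lemma}

\begin{proof}
The automorphism $(y_0,\ldots,y_m)\mapsto(y_1,\ldots,y_m,\frac12y_0+y_1^2)$ has an attracting fixed point at $0$. Its basin $\Sigma_0$ is biholomorphic to $\C^{m+1}$ by \cite[Appendix]{RR}. The orbits correspond to the sequences with $y_{\nu+m+1}=\frac12y_\nu+y_{\nu+1}^2$ for $\nu\geq0$. It follows that $\frac12\D^{m+1}\subset\Sigma_0$.

For a point of $\Sigma_0$ the number $\sigma:=\sup_{\nu\geq1}|y_\nu|$ is finite, and the recurrence gives $\sigma^2\leq\sigma+\frac12\max\{\sigma,|y_0|\}$. Hence $\sigma\leq\max\{2,|y_0|\}$. So $\Sigma:=4\Sigma_0$ satisfies
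$$
2\D^{m+1}\subset\Sigma\subset\{(x,v)\in\C\times\C^m:|v|\leq\max\{8,|x|\}\},
$$
and both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{hull}}\label{hullproof}

\begin{proof}
\textit{Step 1. The choice of $\varphi$.}
Fix $\beta\in(0,1)$ with $u\leq-3\beta$ on $K$. Put $C:=1+\max_{P^d(R)}|u|$, take an integer $a$ with $a\beta\geq C+\beta$, and let
$$
\kappa:=\frac{\beta}{5(a+1)}.
$$
For a large $N$ let $h$ satisfy \eqref{adm}, and define
$$
\lambda:=Le^{\beta N},\qquad\delta:=e^{-3\kappa N},\qquad\varphi:=\lambda h,\qquad\Lambda:=\lambda\delta.
$$
Since $3\kappa<\beta$, we have $\Lambda\geq L$. By \eqref{adm}, $|\varphi|\leq Le^{-\beta N}$ on $K$ and $|\varphi|\geq e^{\kappa N}\Lambda$ on $P^d(R)\cap\{u\geq-\kappa\}$. So (a) holds for large $N$. As $a\kappa+3(a+1)\kappa<\beta$, we can fix $N$ so large that also
\begin{equation}\label{largeN}
2^ae^{(a\kappa-\beta)N}\leq\delta^{a+1}.
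\end{equation}

\textit{Step 2. The hull.}
Write $\xi:=s/\lambda$ and consider the entire functions
$$
\xi_i^{\,a}\,(\xi_l-h_l(z)),\qquad 1\leq i,l\leq k.
$$
The largest of their moduli is $|\xi|^a|\xi-h(z)|$.

On $Q(L)$ we have $|\xi|\leq e^{-\beta N}$ and $|\xi-h|\leq2e^{CN}$, so this quantity is at most $2e^{-\beta N}$. On $T(L)$ we have $|\xi-h|\leq e^{-\beta N}$ and $|\xi|\leq2e^{\kappa N}$, so it is at most $2^ae^{(a\kappa-\beta)N}$. By \eqref{largeN} we get $|\xi|^a|\xi-h|\leq\delta^{a+1}$ on $Z$. Hence every $(z,s)\in Z$ satisfies $z\in P^d(R)$ and
\begin{equation}\label{dich}
|s|\leq\Lambda\quad\text{or}\quad|s-\varphi(z)|\leq\Lambda.
\end{equation}

To prove (b) we must show that $z\in E$ in the second case. This is clear if $u(z)<-\kappa$, so consider the compact set
$$
Y:=\{(z,s)\in Z:u(z)\geq-\kappa,\ |s-\varphi(z)|\leq\Lambda\}.
$$
By (a) we have $|s|\geq2\Lambda$ on $Y$. Together with \eqref{dich} this gives
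$$
Y=\{(z,s)\in Z:u(z)\geq-\kappa,\ |s|>\Lambda\}.
$$
Consequently, the boundary of $Y$ relative to $Z$ lies over $\{u=-\kappa\}\subset E$. Moreover, $Y$ misses $Q(L)$, and $T(L)$ lies over $E$. Since $E$ is polynomially convex, Theorem \ref{rossi} shows that $Y\subset E\times\C^k$. This proves (b).

\textit{Step 3. A Cousin problem with bounds.}
By (a) and \eqref{dich}, the open set $\{u(z)<-\kappa\}\cup\{|s|\neq3\Lambda/2\}$ contains $Z$. As $Z$ is polynomially convex, this set contains a bounded pseudoconvex open neighbourhood $W$ of $Z$. Let $\chi:\C^d\to[0,1]$ be smooth, with $\chi=0$ on $\{u\leq-\kappa\}$ and $\chi=1$ on $\{u\geq-\kappa/2\}$. On $W$ define
$$
\tilde\chi(z,s):=\begin{cases}\chi(z),&|s|>3\Lambda/2,\\0,&|s|\leq3\Lambda/2.\end{cases}
$$
This function is smooth, because $u(z)<-\kappa$ at the points of $W$ with $|s|=3\Lambda/2$. The form $\dbar\tilde\chi$ is bounded and vanishes where $u>-\kappa/2$.

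Let $\psi$ and $\mu$ be as in (c). The $\dbar$-closed form $\psi\,\dbar\tilde\chi$ is bounded on $W$ by a fixed multiple of $\mu$. By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}, the equation $\dbar v=\psi\,\dbar\tilde\chi$ has a solution on $W$ whose $L^2$ norm is at most a fixed multiple of $\mu$. The interior estimate
$$
\sup_Z|v|\leq\mathrm{const}\cdot\big(\|v\|_{L^2(W)}+\sup_W|\dbar v|\big)
$$
then gives $|v|\leq M'\mu$ on $Z$, with $M'$ independent of $\psi$ and $\mu$. The map $\tilde\chi\psi-v$ is holomorphic on $W$. By the Oka--Weil theorem there is a polynomial map $H$ which differs from it by at most $\mu$ on $Z$.

On $Z\cap Q(\Lambda)$ we have $\tilde\chi=0$. At a point of $Z\cap T(\Lambda)$ with $u\geq-\kappa/2$ we have $|s|\geq2\Lambda$, so $\tilde\chi=1$. At the remaining points of $Z\cap T(\Lambda)$ we have $|\tilde\chi\psi-\psi|\leq|\psi|\leq\mu$. Thus (c) holds with $M:=M'+2$.
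\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k:=d+1$, which is admissible by Remark \ref{admrem}, and put
$$
p:=d+2k,\qquad m:=25^p+p+1,\qquad\rho:=9\sqrt m,\qquad n(d):=p+m+1.
$$
It suffices to treat $n=n(d)$, since we can multiply $\Theta$ by the identity map in further variables.

We write points of $\C^p$ as $(z,w)$, with $z\in\C^d$ and $w=(w_0,w_1)\in\C^k\times\C^k$. The index of a block $w_j$ is read modulo $2$. Let $X:=E\times P^{2k}(1)$. We shall construct an injective holomorphic map $F:\C^p\to\C^p$ preserving $z$, and an entire map $g:\C^p\to\C^m$, such that
\begin{enumerate}[(I)]
\item every point of $D\times P^{2k}(1)$ equals $F(y)$ for some $y$ with $\|g(y)\|\leq1$,
\item $\|g\|\geq\rho$ on $(\C^d\setminus D)\times\C^{2k}$.
\end{enumerate}

\medskip\noindent\textbf{The inductive data.}
At stage $j\geq1$ we have numbers $R_j,L_j$, together with $\varphi_j,\kappa_j,\Lambda_j,M_j$ and sets $Q_j(t),T_j(t),Z_j$ given by Theorem \ref{hull} for $R=R_j$, $L=L_j$ and some $K$ and $\eps$. They determine the following compact subsets of $\C^p$:
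\begin{align*}
B_j&:=P^d(R_j)\times P^{2k}(L_j),\\
A_j&:=(P^d(R_j)\setminus D)\times P^{2k}(\Lambda_j),\\
\tilde T_j&:=\{(z,w):(z,w_j)\in T_j(L_j),\ |w_{j+1}|\leq L_j\},\\
\tilde Z_j&:=\{(z,w):(z,w_j)\in Z_j,\ |w_{j+1}|\leq L_j\}.
\end{align*}
The set $\tilde Z_j$ is polynomially convex and contains $B_j\cup\tilde T_j$. At a point of $\tilde T_j$ with $z\notin D$ we have $u(z)=0$, so $|w_j|\geq2\Lambda_j$ by Theorem \ref{hull}(a). Hence
\begin{equation}\label{disjoint}
\tilde T_j\cap A_j=\varnothing.
\end{equation}
We also have an automorphism $\Phi_j$ of $\C^p$, preserving $z$ and with Jacobian determinant $1$, and an entire map $g_j:\C^p\to\C^m$, such that
\begin{enumerate}
\item[$(1_j)$] $\Phi_j(X)\subset\tilde T_j$,
\item[$(2_j)$] $\|g_j\|<1$ on $\Phi_j(X)$ and $\|g_j\|>\rho$ on $A_j$.
\end{enumerate}

To start, take $R_1$ with $E\subset P^d(R_1-1)$ and $L_1:=2$, and apply Theorem \ref{hull} with $K=\varnothing$ and $\eps=1$. Let $\Phi_1$ add $\varphi_1(z)$ to the block $w_1$. Then $(1_1)$ holds. The set $\Phi_1(X)$ is polynomially convex and misses $A_1$ by \eqref{disjoint}. So Lemma \ref{push}, applied to the zero map, gives $g_1$ satisfying $(2_1)$.

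\medskip\noindent\textbf{The next shear.}
Suppose that stage $j$ is complete. Choose $\eps_j\in(0,2^{-j})$ so small that
\begin{equation}\label{modulus}
\|\Phi_j^{-1}(y)-\Phi_j^{-1}(y')\|+\|g_j(y)-g_j(y')\|<2^{-j}
\end{equation}
for all $y,y'\in B_j$ with $|y-y'|\leq\eps_j$. Put
$$
R_{j+1}:=R_j+1,\qquad L_{j+1}:=1+\max\{|w|:(z,w)\in\tilde Z_j\}\geq L_j+1.
$$
Apply Theorem \ref{hull} with these numbers to obtain the data $\varphi_{j+1},\kappa_{j+1},\Lambda_{j+1},M_{j+1}$, with
\begin{equation}\label{small}
|\varphi_{j+1}|<\eps_j/M_j\quad\text{on }\{u\leq-\min\{\kappa_j/2,1/j\}\}.
\end{equation}
Now use part (c) of that theorem for the data of stage $j$, with $\psi=\varphi_{j+1}$ and $\mu=\eps_j/M_j$. We get a polynomial map $H_j$ with
\begin{equation}\label{H}
|H_j|\leq\eps_j\ \text{ on }Z_j\cap Q_j(\Lambda_j),\qquad|H_j-\varphi_{j+1}|\leq\eps_j\ \text{ on }Z_j\cap T_j(\Lambda_j).
\end{equation}
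Let $G_j$ be the shear which fixes $z$ and $w_j$ and adds $H_j(z,w_j)$ to $w_{j+1}$. Put $\Phi_{j+1}:=G_j\circ\Phi_j$. We claim that
\begin{equation}\label{tube}
y=(z,w)\in\tilde Z_j,\quad (z,w_j)\in T_j(\Lambda_j)\quad\Longrightarrow\quad G_j(y)\in\tilde T_{j+1}.
\end{equation}
Indeed, for such $y$ we have $z\in E$ and $|w_j|\leq L_{j+1}$, and by \eqref{H}
$$
|w_{j+1}+H_j(z,w_j)-\varphi_{j+1}(z)|\leq L_j+\eps_j\leq L_{j+1}.
$$
In particular $G_j(\tilde T_j)\subset\tilde T_{j+1}$, which gives $(1_{j+1})$.

\medskip\noindent\textbf{The map $g_{j+1}$.}
Let $y=(z,w)\in\tilde Z_j$ and suppose that $G_j(y)\in A_{j+1}$. Then $z\notin D$. By \eqref{tube} and \eqref{disjoint} at stage $j+1$, the point $(z,w_j)$ is not in $T_j(\Lambda_j)$. By Theorem \ref{hull}(b) it lies in $Q_j(\Lambda_j)$, and so $y\in A_j$. Thus
\begin{equation}\label{nested}
A_{j+1}\cap G_j(\tilde Z_j)\subset G_j(A_j).
\end{equation}
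By $(2_j)$ and \eqref{nested}, Lemma \ref{push} applies to the map $g_j\circ G_j^{-1}$, the polynomially convex set $G_j(\tilde Z_j)$ and the set $A_{j+1}$. It gives an entire map $g_{j+1}$ with $\|g_{j+1}\|>\rho$ on $A_{j+1}$ and
\begin{equation}\label{gclose}
\|g_{j+1}-g_j\circ G_j^{-1}\|<2^{-j}\quad\text{on }G_j(\tilde Z_j).
\end{equation}
Since $\Phi_{j+1}(X)\subset G_j(\tilde Z_j)$, a sufficiently close approximation also satisfies $\|g_{j+1}\|<1$ on $\Phi_{j+1}(X)$. This gives $(2_{j+1})$ and completes the induction.

\medskip\noindent\textbf{Passage to the limit.}
The polydiscs $B_j':=P^d(R_j)\times P^{2k}(L_j-1)$ exhaust $\C^p$. By \eqref{H}, the map $G_j^{-1}$ moves the points of $B_j'$ by at most $\eps_j$. So it maps $B_j'$ into $B_j$, and $B_j'\subset G_j(\tilde Z_j)$. From \eqref{modulus} and \eqref{gclose} we get
$$
\|\Phi_{j+1}^{-1}-\Phi_j^{-1}\|<2^{-j},\qquad\|g_{j+1}-g_j\|<2^{1-j}\qquad\text{on }B_j'.
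$$
Hence $\Phi_j^{-1}\to F$ and $g_j\to g$ locally uniformly on $\C^p$. The map $F$ preserves $z$ and has Jacobian determinant $1$. Being a locally biholomorphic limit of injective holomorphic maps, it is injective.

Every point with $z\notin D$ belongs to $A_j$ for all large $j$, so (II) follows from $(2_j)$.

To check (I), let $x=(z,w)\in D\times P^{2k}(1)$ and $x_j:=\Phi_j(x)\in\tilde T_j$. As soon as $u(z)\leq-1/j$, the estimates \eqref{H} and \eqref{small} give
$$
|x_{j+1}-x_j|\leq|\varphi_{j+1}(z)|+\eps_j\leq2\eps_j.
$$
So $x_j$ converges to some $y\in\C^p$. By locally uniform convergence, $F(y)=\lim\Phi_j^{-1}(x_j)=x$ and $\|g(y)\|=\lim\|g_j(x_j)\|\leq1$.

\medskip\noindent\textbf{Construction of $\Theta$.}
Let $\Psi:\C^{m+1}\to\Sigma$ be a biholomorphism onto the domain from Lemma \ref{cone}, and define
$$
\Theta(y,\omega):=\big(F(y),\ \Psi(\omega)+(0,g(y))\big),\qquad(y,\omega)\in\C^p\times\C^{m+1}.
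$$
This map is holomorphic, injective, and preserves $z$. The fibre of $\Omega:=\Theta(\C^n)$ over a point $F(y)$ is $\Sigma+(0,g(y))$, and the fibres over the other points of $\C^p$ are empty. By (I) and Lemma \ref{cone}, $\Omega$ contains $D\times\D^{2k}\times\D^{m+1}$. By (II) and the same lemma, it misses $(\C^d\setminus D)\times\C^{2k}\times\D^{m+1}$. This finishes the proof.
\end{proof}

\section{The case of the disc}\label{disccase}

For the disc we can take $k=1$, and Lemma \ref{push} can be replaced with a statement about maps into $\C^2$. It rests on the following special case of a theorem of Kusakabe \cite[Theorem 4.2]{Ku}.

\begin{theorem}\label{kus}
Let $S\subset\C^p\times\C^2$ be compact. Assume that each point of $\C^p$ has a Stein open neighbourhood $U$ such that $S\cap(K\times\C^2)$ is $\mathcal O(U\times\C^2)$-convex for every compact $\mathcal O(U)$-convex set $K\subset U$. Then the projection $(\C^p\times\C^2)\setminus S\to\C^p$ has the Oka property. In particular, a continuous section which is holomorphic near a compact polynomially convex set can be approximated uniformly on that set by global holomorphic sections.
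\end{theorem}

\begin{lemma}\label{push2}
Let $A:=\{1\leq|z|\leq R\}\times P^2(\Lambda)\subset\C^3$ with $R>1$, let $Z\subset\C^3$ be compact and polynomially convex, and put $V:=\{v\in\C^2:\|v\|>\rho\}$. Let $g:\C^3\to\C^2$ be an entire map which restricts to a null-homotopic map $A\cap Z\to V$ (the set $A\cap Z$ may be empty). Then $g$ can be approximated uniformly on $Z$ by entire maps $g'$ with $g'(A)\subset V$.
\end{lemma}

\begin{proof}
The set $S:=A\times(\C^2\setminus V)$ satisfies the assumption of Theorem \ref{kus}. Indeed, take $U=U_1\times\C^2$, where $U_1$ is an open disc of radius $1/2$. If $U$ meets $A$, then $0\notin U_1$, and $A\cap U$ is defined by upper bounds on the moduli of the holomorphic functions $1/z,z,w_0,w_1$. So $A\cap K$ is $\mathcal O(U)$-convex whenever $K$ is, and its product with a closed ball is $\mathcal O(U\times\C^2)$-convex.

By the homotopy extension theorem, $g|_{A\cap Z}$ extends to a continuous map $A\to V$. Tietze's theorem then gives a continuous map $g_0:\C^3\to\C^2$ with $g_0=g$ on $Z$ and $g_0(A)\subset V$. Let $\chi$ be a cutoff function which equals $1$ near $Z$ and is supported in the set where $\|g-g_0\|<\min_A\|g_0\|-\rho$. The map $\chi g+(1-\chi)g_0$ equals $g$ near $Z$, and its graph misses $S$. It remains to apply Theorem \ref{kus}.
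\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
Let $u:=\max\{\log|z|,-1\}$. We run the proof of Theorem \ref{main} with $k=1$ (see Remark \ref{admrem}), $p=3$ and $m=2$, so that $p+m+1=6$. The size of $m$ mattered only in the applications of Lemma \ref{push}, where we now use Lemma \ref{push2}. The sets $A_j$ have the required form.

In the construction of $g_1$ the intersection $A\cap Z$ is empty. In the construction of $g_{j+1}$ it is contained in $G_j(A_j)$, by \eqref{nested}. The map $g_j\circ G_j^{-1}:G_j(A_j)\to V$ is null-homotopic, because $A_j$ is homotopy equivalent to a circle and $V$ is simply connected. So Lemma \ref{push2} applies in both cases.
\end{proof}

\begin{ex}
Write the map from Theorem \ref{disc} as $\Theta(z,\omega)=(z,\theta(z,\omega))$, $\omega\in\C^5$. For any nonconstant entire function $f$ on $\C^d$, the map $(z,\omega)\mapsto(z,\theta(f(z),\omega))$ is injective on $\C^{d+5}$. Its image is a Fatou--Bieberbach domain which meets $\C^d\times\D^5$ exactly in $\{|f|<1\}\times\D^5$. For $d=1$ and $f(z)=e^z$ we obtain a Fatou--Bieberbach domain in $\C^6$ which coincides in $\C\times\D^5$ with the half-space $\{\operatorname{Re}z<0\}$.
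\end{ex}

\section{Concluding remarks}\label{concluding}

A one-sided version of Theorem \ref{disc} holds already in $\C^3$: the Fatou--Bieberbach domain $F(\C^3)$ from its proof contains $\D^3$ and has $\partial\D\times\D^2$ in its boundary. Indeed, for $x\in\partial\D\times\D^2$ we have $|\Phi_j(x)|\geq2\Lambda_j\to\infty$, whereas $x=F(y)$ would imply $\Phi_j(x)\to y$. We do not control this domain on the other side of $\partial\D\times\D^2$, and the three additional variables are used only for that purpose.

We do not know the smallest dimension in which question (A) of Problem \ref{problem} has an affirmative answer. Our construction keeps $z$ fixed and needs at least two more variables for the shears, so it gives nothing in $\C^2$. It also gives no regularity of $\partial\Omega$ outside $\C^d\times\D^{n-d}$, and question (B) remains open. Theorem \ref{disc} does show that for $n\geq6$ a negative answer to (B) cannot come from a local obstruction.

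\end{document}
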